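\documentclass{ws-procs975x65}

\def\artanh{\mathop{\rm artanh}\nolimits}
\def\Lip{\mathop{\rm Lip}\nolimits}

\begin{document}

\title{Doppler Determinations of the Local Hubble Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doppler tracking of spacecraft has been proposed as a local test of the
Hubble expansion. Earlier work has estimated the size of the cosmological
corrections. We solve the inverse problem of what the tracking data
determine, for free probes launched from a comoving station in a
Robertson--Walker universe with no assumed equation of state. One probe
cannot determine the Hubble rate $H$, or even its sign: every value of
$H$ in a wide interval belongs to exactly one expansion history that
reproduces the record without error. Two probes of different speeds
determine an analytic expansion history if and only if $\ddot a/a$ is not
constant. For speeds $v$ and duration $T$, the fractional frequency
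accuracy that is necessary and sufficient is of order $(v/c)^3(HT)^4$.
For a century of flight at the Pioneer speed, the signal is about
$6\times10^{-48}$.
\end{abstract}

\keywords{cosmology, Hubble rate, Doppler tracking, inverse problems}

\bodymatter

\section{Introduction \label{intro}}

A station sends a radio wave of fixed frequency $\omega_0$ to a receding
spacecraft and records the frequency $\omega$ of the echo. The Pioneer
records contained an unmodelled drift\cite{Anderson} corresponding to an
acceleration close to $cH$, where $H$ is the Hubble rate. It has since
been attributed to thermal recoil.\cite{Turyshev} Widom, Swain and
Srivastava\cite{Widom} proposed that tracking of this quality can test the
local expansion in any case. Their argument rests on the drift law
\begin{equation}
\dot\omega/\omega=-H .
\label{naive}
\end{equation}
Kopeikin\cite{Kopeikin} has also argued for an effect of this size.

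Other work contradicts Eq.~(\ref{naive}). Carrera and
Giulini\cite{CG,CGreview} derived the two-way Doppler formula in an
expanding universe and found the term $cH$ to be suppressed by $v/c$.
Spengler {\em et al.}\cite{Spengler} traced the remaining linear terms to
the use of comoving reference observers and otherwise found effects
quadratic in $H$. The leading tidal effect is governed by $\ddot a/a$,
where $a$ is the scale factor.\cite{Cooperstock,Mashhoon} Planetary data
bound this quantity by about $10^9H^2$.\cite{Jain}

These results give the size of a signal. They do not say whether $H$ can
be recovered from it. On that question, Abramowicz {\em et
al.}\cite{Abramowicz} considered radar ranging of a comoving galaxy, and
Bol\'os and Klein\cite{Bolos} observed that two kinds of relative
velocity, known at every event, determine the radial metric. A launched
probe is not comoving, and it supplies only one function of one variable.

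We determine what such functions contain. Theorem~1 shows that the record
of one probe is exactly degenerate in $H$. Theorem~2 shows when a second
probe removes the degeneracy. Theorem~3 gives matching upper and lower
bounds on the accuracy required. To our knowledge all three are new. As in
Ref.~\refcite{Widom}, we take the uniform metric to hold locally and make
no assumption about the matter that produces it.

\section{Echoes in Uniform Cosmological Metrics \label{echo}}

With $c=1$, write the metric as
\begin{equation}
d\tau^2=dt^2-a(t)^2\left[d\chi^2+f_\kappa(\chi)^2d\Omega^2\right].
\label{metric}
\end{equation}
A {\em scale factor} is a smooth positive function with $a(0)=1$, and the
spatial curvature $\kappa$ is any real number. Put
\begin{equation}
H=\frac{\dot a}{a},\qquad K=\frac{\ddot a}{a},\qquad H_0=H(0),\qquad
k_n=\frac{K^{(n)}(0)}{n!}.
\end{equation}
The number $H_0$ and the function $K$ are independent data that together
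fix $a$.

The station is at $\chi=0$. A {\em probe} leaves it at $t=0$ with speed
$0<v<1$ and follows a radial geodesic. Its speed $\tanh\theta$ relative to
the comoving observers that it passes obeys
$a\sinh\theta={\rm const}$. Radial signals do not depend on $\kappa$; for
$\kappa>0$ we stop before the antipode.

Let a signal be sent at time $u$, reflected at time $b$ and received at
time $w$. In this section and the next, $u$ and $b$ are functions of $w$
and a prime denotes $d/dw$. Counting wave crests gives
$\omega/\omega_0=u'$. The {\em record} of the probe is the function
\begin{equation}
Z=\ln\frac{\omega_0}{\omega},\qquad
u(w)=\int_0^w e^{-Z},\qquad Z(0)=2\artanh v .
\label{record}
\end{equation}
It carries the same information as the radar range.

Now take any scale factor and any smooth $Z$ with $Z(0)>0$ and $u(w)<w$
for $w>0$. The rays through $u$ and $w$ meet at the event $(b,\chi)$ given
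by
\begin{equation}
\chi=\int_u^b\frac{dt}{a}=\int_b^w\frac{dt}{a}.
\label{bounce}
\end{equation}
Differentiation gives
\begin{equation}
\chi'=\frac{1-r}{2a(w)},\qquad b'=\frac{1+r}{2}\,\frac{a(b)}{a(w)},
\qquad\mbox{where}\quad r=u'\,\frac{a(w)}{a(u)} .
\label{rdef}
\end{equation}
These events trace a timelike curve with $\tanh\theta=(1-r)/(1+r)$, that
is, $r=e^{-2\theta}$. The definition of $r$ gives
\[
2\theta'=Z'-\frac{\dot a(w)-r\,\dot a(u)}{a(w)} .
\]
The curve is a geodesic precisely when $a(b)\sinh\theta$ is constant,
which means
\[
2\theta'=-2H(b)\,b'\tanh\theta=-\frac{(1-r)\,\dot a(b)}{a(w)} .
\]
Therefore $Z$ is the record of a probe in the universe $a$ {\em if and
only if}
\begin{equation}
\dot a(w)=r\,\dot a(u)+(1-r)\,\dot a(b)+a(w)Z'(w).
\label{master}
\end{equation}

The forward implication also follows by inserting the geodesic
acceleration into Eq.~(25) of Ref.~\refcite{CG}. It can be written
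\begin{equation}
\frac{\dot\omega}{\omega}=-\frac{1}{a(w)}
\left[\int_b^w\ddot a\,dt+r\int_u^b\ddot a\,dt\right],
\label{drift}
\end{equation}
and it replaces Eq.~(\ref{naive}). In particular $Z'(0)=0$ in every
uniform universe. We next read Eq.~(\ref{master}) as an equation for $a$.

\section{Local Hubble Rate from One Probe \label{one}}

\subsection{Construction of the scale factor}

Let the record last for a time $T$, and choose the unit of time so that
$T=0.01$. Put $q=2v/(1+v)$, so that $e^{-Z(0)}=1-q$. Suppose that a smooth
function $Z$ and a number $h$ satisfy
\begin{equation}
Z(0)=2\artanh v,\qquad Z'(0)=0,\qquad |Z''|\le q,\qquad |h|\le1 .
\label{hyp}
\end{equation}
We look for a solution of Eq.~(\ref{master}) with $H_0=h$. The method is
contraction in a weighted norm, as is customary for equations of
Schr\"oder type.\cite{Kuczma} Here one of the arguments, $b$, depends on
the unknown, and the estimates must hold uniformly as $v\to0$.

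Let ${\cal Y}$ be the set of functions $y$ on $[0,T]$ with $y(0)=0$ and
Lipschitz constant $\Lip y\le4$. It is complete in the norm
$\|y\|=\sup|y(t)|/t$. For $y\in{\cal Y}$, define $a$ by $a(0)=1$ and
$\dot a=h+y$, and define $b,r$ by Eqs.~(\ref{bounce}) and (\ref{rdef}).
Then Eq.~(\ref{master}) reads
\begin{equation}
y=\Phi(y):=Ly+f,\qquad (Lg)(w)=r\,g(u)+(1-r)\,g(b),\qquad f=aZ' .
\label{fix}
\end{equation}

For every $y\in{\cal Y}$ we have
\[
|\dot a|\le1.04,\qquad |a-1|\le0.0102,\qquad |H|\le1.06,\qquad
\Lip H\le5.2 .
\]
Equation~(\ref{hyp}) gives $|Z'|\le qw$, $|u'-(1-q)|\le10^{-4}q$ and
$0<w-u\le1.001\,qw$ for $w>0$. The ratio of any two values of $a$ on
$[u,w]$ thus differs from $1$ by at most $0.011q$. By Eq.~(\ref{rdef}),
$r$ is within $0.012q$ of $1-q$, and
$b'=\frac12[a(b)/a(w)+u'a(b)/a(u)]$ is within $0.012q$ of $1-q/2$. Also
$r'=r[H(w)-u'H(u)-Z']$. Hence
\begin{equation}
0<r<1,\qquad 0<u',\,b'\le1-0.48q,\qquad |r'|\le1.2q .
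\label{coeff}
\end{equation}
Since $(Lg)'=ru'\dot g(u)+(1-r)b'\dot g(b)+r'[g(u)-g(b)]$ almost
everywhere, it follows that
\begin{equation}
\Lip(Lg)\le(1-0.46q)\Lip g,\qquad \Lip f\le1.03q .
\label{lip}
\end{equation}
Moreover $\Phi(y)(0)=0$, because $Z'(0)=0$. So $\Phi$ maps ${\cal Y}$
into itself.

Take $y_1,y_2\in{\cal Y}$ with $\|y_1-y_2\|=d$, and let $\Delta$ denote
the difference of the corresponding quantities. The function $u$ is the
same for both. We have $|\Delta a|\le dt^2/2$ and
$|\Delta H|\le1.02\,dt$. From $\ln r=\ln u'+\int_u^wH\,dt$, from
Eq.~(\ref{bounce}), and from $f=aZ'$, respectively,
\[
|\Delta r|\le1.1\,qdw^2,\qquad |\Delta b|\le0.3\,qdw^3,\qquad
|\Delta f|\le0.5\,qdw^3 .
\]
By Eq.~(\ref{coeff}), $u,b\le(1-0.48q)w$. Therefore
\begin{equation}
|\Delta\Phi(w)|\le(1-0.48q)\,dw+4w|\Delta r|+4|\Delta b|+|\Delta f|
\le(1-0.47q)\,dw .
\end{equation}
Thus $\Phi$ has exactly one fixed point $y$ in ${\cal Y}$.

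This fixed point is smooth. Suppose $y\in C^{m-1}$, which is true for
$m=1$. Then $a,r,b,f\in C^m$. With these coefficients held fixed,
Eq.~(\ref{lip}) gives $y=\sum_{j\ge0}L^jf$, with terms that decay
geometrically in $C^1$. For $2\le i\le m$, the chain rule and
Eq.~(\ref{coeff}) give
\[
\sup|(Lg)^{(i)}|\le(1-0.48q)\sup|g^{(i)}|+C_i\|g\|_{C^{i-1}} .
\]
By induction on $i$ the terms decay geometrically in $C^m$. So
$y\in C^m$, and hence $y\in C^\infty$.

Uniqueness holds among all scale factors and for any duration. Let two of
them have the same $H_0$ and the same record. On a short enough initial
interval, rescaled to length $0.01$, Eq.~(\ref{hyp}) holds and both
functions $\dot a-H_0$ lie in ${\cal Y}$. The scale factors therefore
agree there. Suppose that they agree on $[0,t_1]$ with $0<t_1<T$. For $w$
slightly larger than $t_1$, emission and reflection both occur before
$t_1$. Then $u$, $b$ and $r=e^{-2\theta(b)}$ are common to the two
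universes, and so is $a(w)=r\,a(u)/u'$. The agreement thus extends to all
of $[0,T]$.

\subsection{Physical records}

We now check that actual records satisfy Eq.~(\ref{hyp}). In the same
units, let $|H_0|\le1/2$, $|K|\le1/4$ and $|\dot K|\le1/8$ on $[0,T]$.
Then
\[
|a-1|\le0.006,\qquad |\dot a|\le0.51,\qquad
|\ddot a|,\ |a^{(3)}|\le0.26 .
\]
Since $\tanh\theta=v/\sqrt{v^2+(1-v^2)a(b)^2}$, we have
$0<1-r\le1.01q$. By Eq.~(\ref{rdef}), both $|1-u'|$ and $|1-b'|$ are at
most $1.01q+0.52(w-u)$. Gronwall's inequality then gives
\[
w-u\le1.02\,qw,\qquad |1-u'|,\ |1-b'|\le1.02q .
\]
Also $|r'|=|2rH(b)b'\tanh\theta|\le1.1$. Differentiating
Eq.~(\ref{master}),
\[
(aZ')'=r\,[\ddot a(w)-u'\ddot a(u)]+(1-r)[\ddot a(w)-b'\ddot a(b)]
+r'[\dot a(b)-\dot a(u)] .
\]
The first two brackets are each at most $0.27q$ in size, and the last term
is at most $0.01q$. Hence $|(aZ')'|\le0.28q$. With $Z'(0)=0$ this gives
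$|Z''|\le0.3q$. Restoring the unit of time, we have proved the following.

\medskip\noindent
{\bf Theorem 1.} {\em Let $0<v<1$.

(a) Let $Z$ be smooth on $[0,T]$, with $Z(0)=2\artanh v$, $Z'(0)=0$ and
$|Z''|\le2v(1+v)^{-1}(100T)^{-2}$. For every $h$ with $|h|\le1/(100T)$
there is exactly one scale factor on $[0,T]$ that has $H_0=h$ and
record $Z$.

(b) These conditions on $Z$ hold for the record in any universe with
$|H_0|\le\lambda$, $|K|\le\lambda^2$ and $|\dot K|\le\lambda^3$ on
$[0,T]$, where $\lambda T\le1/200$.

(c) For any duration, $H_0$ and one record determine the scale factor.}
\medskip

Every smooth $Z$ with $Z(0)>0$ and $Z'(0)=0$ satisfies (a) once $T$ is
small. So the absence of an initial drift is the {\em only} local
restriction that a uniform metric places on a single record.

The alternative universes need not contain exotic matter. They share the
value of $k_0$, by Eq.~(\ref{series}) below. If we give them the spatial
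curvature $\kappa+H_0^2-h^2$, the Friedmann equations assign them the same
density and pressure at launch as the original universe. Any energy
condition that holds strictly at launch then holds for them near launch.

\section{Local Hubble Rate from Two Probes \label{two}}

\subsection{Radar coordinates}

To compare probes we use the standard radar time $s=(w+u)/2$ and radar
range $x=(w-u)/2$.\cite{Minguzzi} From now on a prime denotes $d/ds$. By
Eq.~(\ref{record}), knowing $Z$ as a function of $s$ is equivalent to
knowing it as a function of $w$.

Let $\eta(t)=\int_0^tdt/a$. The event $(s,x)$ has cosmic time $t$ given by
$2\eta(t)=\eta(s-x)+\eta(s+x)$, so that
\begin{equation}
t=s-{\textstyle\frac12}H(s)x^2+O(x^4).
\label{time}
\end{equation}
The radial metric is $e^{2\sigma}(ds^2-dx^2)$, with
$e^{2\sigma}=a(t)^2/[a(s-x)a(s+x)]$. The function $\sigma$ is even in $x$.
Computing $4\partial_u\partial_w\sigma$ gives
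\begin{equation}
\sigma_{ss}-\sigma_{xx}=K(t)e^{2\sigma},\qquad
\sigma=\sigma_x=0\ \mbox{ on }x=0 .
\label{wave}
\end{equation}
Put $\vartheta=Z/2$. Since $du/dw=e^{-Z}$, the geodesic equations for the
Lagrangian $e^\sigma\sqrt{1-x'^2}$ are
\begin{equation}
x'=\tanh\vartheta,\qquad \vartheta'=-\sigma_x-x'\sigma_s,\qquad
x(0)=0,\quad x'(0)=v .
\label{geo}
\end{equation}

Suppose first that $K\equiv k_0$. Equation~(\ref{wave}) is a Cauchy
problem with $x$ as evolution variable. Its unique solution is
$\sigma_0=-\ln\cosh(\sqrt{k_0}\,x)$, with a cosine if $k_0<0$. This does
not contain $H_0$, and so neither does any record. For this case
Eq.~(\ref{geo}) gives $x_0=vs+\frac16v(1-v^2)k_0s^3+O(s^5)$ and
\begin{equation}
\vartheta_0'=\sqrt{k_0}\tanh(\sqrt{k_0}\,x_0)
=vk_0s+{\textstyle\frac16}v(1-3v^2)k_0^2s^3+O(s^5).
\label{ds}
\end{equation}

\subsection{The first term containing the Hubble rate}

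Let $n\ge1$ and suppose that $k_j=0$ for $1\le j<n$, which is no condition
when $n=1$. Write $\zeta=\sigma-\sigma_0$, and let $O_m$ denote terms of
total degree at least $m$ in $(s,x)$. Then
\[
\zeta_{ss}-\zeta_{xx}=[K(t)-k_0]e^{2\sigma}
+k_0e^{2\sigma_0}(e^{2\zeta}-1).
\]
A polynomial solution of the free wave equation with zero Cauchy data on
$x=0$ vanishes. Comparing the terms of lowest degree therefore gives
$\zeta=O_{n+2}$. Using Eq.~(\ref{time}) and $\sigma=O_2$,
\[
\zeta_{ss}-\zeta_{xx}=k_ns^n+k_{n+1}s^{n+1}
-{\textstyle\frac n2}H_0k_ns^{n-1}x^2+O_{n+2}.
\]
The polynomial
\[
S_m=\frac{2s^m-(s+x)^m-(s-x)^m}{2m(m-1)}
\]
has zero Cauchy data and satisfies
$(\partial_s^2-\partial_x^2)S_m=s^{m-2}$. Hence
\begin{equation}
\zeta=k_nS_{n+2}+k_{n+1}S_{n+3}
-\frac{H_0k_n}{n+1}\left(S_{n+3}+{\textstyle\frac12}s^{n+1}x^2\right)
+O_{n+4}.
\label{zeta}
\end{equation}

On the line $x=vs$, the operator $-(\partial_x+v\partial_s)$ sends $S_m$
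to $P_ms^{m-1}$ and $\frac12s^{n+1}x^2$ to $-Q_ns^{n+2}$, where
\begin{equation}
P_m(v)=\frac{(1+v)^m-(1-v)^m-2v}{2(m-1)},\qquad
Q_n(v)=v+\frac{n+1}{2}v^3 .
\end{equation}
The probe has $x=vs+O(s^3)$ and $x'=v+O(s^2)$. Evaluating the $\zeta$
terms of Eq.~(\ref{geo}) on this line therefore makes an error
$O(s^{n+3})$. Equation~(\ref{geo}) also gives $x-x_0=O(s^{n+3})$, so the
$\sigma_0$ term changes only at that order. We obtain
\begin{eqnarray}
\vartheta'-\vartheta_0'&=&k_nP_{n+2}\,s^{n+1}\nonumber\\
&&+\left[k_{n+1}P_{n+3}-\frac{H_0k_n}{n+1}(P_{n+3}-Q_n)\right]s^{n+2}
+O(s^{n+3}).
\label{general}
\end{eqnarray}
For $n=1$, together with Eq.~(\ref{ds}), this gives in every universe
\begin{eqnarray}
Z&=&2\artanh v+vk_0s^2+\frac{v(2+v^2)}{3}k_1s^3\nonumber\\
&&+\frac{v}{12}\left[(6+8v^2)k_2+(1-3v^2)k_0^2-v^2H_0k_1\right]s^4
+O(s^5).
\label{series}
\end{eqnarray}
With one probe, a change of $H_0$ is absorbed at this order by a change of
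$k_2$. Theorem~1 says that such a compensation can be made exactly.

\subsection{Recovery of the scale factor}

Suppose that $k_n$ is the first nonzero coefficient with $n\ge1$. Let
another scale factor give the same records for two speeds $v_1\ne v_2$,
and let $\Delta$ denote differences between the two universes.
Equation~(\ref{series}) gives $\Delta k_0=0$. Since $P_m>0$, applying
Eq.~(\ref{general}) successively with indices $1,\ldots,n$ gives
$\Delta k_1=\cdots=\Delta k_n=0$. The next order gives
\begin{equation}
\Delta k_{n+1}=\frac{k_n\,\Delta H_0}{n+1}
\left[1-\frac{Q_n(v_i)}{P_{n+3}(v_i)}\right],\qquad i=1,2 .
\label{pair}
\end{equation}
By the binomial theorem, $P_{n+3}-Q_n$ is $\frac16n(n+1)v^3$ plus higher
odd powers of $v$ with nonnegative coefficients. Each function
$v^{2j}/(1+\frac{n+1}{2}v^2)$ with $j\ge1$ is strictly increasing for
$v>0$. So $P_{n+3}/Q_n$ is strictly increasing, and the bracket in
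Eq.~(\ref{pair}) takes different values at $v_1$ and $v_2$. Hence
$\Delta H_0=0$. By Theorem~1(c), the two scale factors agree throughout
the record.

A smooth $K$ can be nonconstant although $k_n=0$ for all $n\ge1$. This
case is settled by a sequence of speeds tending to zero.
Equations~(\ref{time}) and (\ref{wave}) give
\[
\sigma=-{\textstyle\frac12}Kx^2
+{\textstyle\frac1{24}}(H\dot K-\ddot K+2K^2)x^4+O(x^6),
\]
with coefficients evaluated at $s$. The solution of Eq.~(\ref{geo}) is
smooth and odd in $v$, say $x=vj(s)+v^3j_3(s)+O(v^5)$. The sequence of
records determines $j$ and $j_3$, which satisfy
\begin{equation}
j''=Kj,\qquad
j_3''-Kj_3=-{\textstyle\frac16}H\dot Kj^3
+(\mbox{terms fixed by $K$ and $j$}),
\label{slow}
\end{equation}
with $j(0)=0$ and $j'(0)=1$. The zeros of $j$ are isolated, so these
equations determine first $K$ and then $H\dot K$. If $\dot K\ne0$ at one
time, then $H$ is known at that time, and $\dot H=K-H^2$ determines it at
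all others. This completes the proof of the next result.

\medskip\noindent
{\bf Theorem 2.} {\em Let the records be known for reception times in
$[0,T]$.

(a) If some derivative of $K$ of positive order is nonzero at launch, then
the records of any two probes of different speeds determine $a$ on
$[0,T]$, and hence $H_0$, among all smooth scale factors.

(b) If $K$ is nonconstant on $[0,T]$, the same conclusion holds for any
sequence of probes with speeds tending to zero.

(c) If $K$ is constant, all records are independent of $H_0$.

In particular, for analytic $a$, two probes determine $H_0$ if and only if
$K$ is not constant.}
\medskip

When $k_1\ne0$ the recovery is explicit. Read $k_0$ and $k_1$ from
Eq.~(\ref{series}), let $z_i$ be the coefficient of $s^4$ for probe $i$,
and put $Y_i=12z_i/v_i-(1-3v_i^2)k_0^2$. Then
\begin{equation}
H_0=\frac{(3+4v_2^2)\,Y_1-(3+4v_1^2)\,Y_2}{3k_1\,(v_2^2-v_1^2)} .
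\label{formula}
\end{equation}

\section{Required Precision \label{prec}}

Fix $\lambda>0$ and $0<\mu\le1$. Let ${\cal C}$ be the class of scale
factors on $|t|\le1/(4\lambda)$ with
\begin{equation}
|H_0|\le\lambda,\qquad |K^{(i)}|\le\lambda^{i+2}\quad(0\le i\le10),
\qquad |k_1|\ge\mu\lambda^3 .
\label{class}
\end{equation}
The last condition keeps us away from the degenerate case of
Theorem~2(c). Allow any number of probes with known speeds at most
$v\le1/2$. Each record is measured for $0\le s\le T$, with an unknown
error of size at most $\delta$ at each $s$, and
$\lambda T\le\min(\mu,1/200)$. Let $E$ be the infimum, over all choices of
speeds and all estimates of $H_0$, of the worst-case error on ${\cal C}$.
Put
\begin{equation}
\delta_*=\mu\,v^3(\lambda T)^4 .
\end{equation}
In the derivation we set $\lambda=1$, and all implied constants are
absolute.

We first make Eq.~(\ref{series}) uniform. On ${\cal C}$ we have
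$|a-1|\le e^{1/4}-1$, and the derivatives of $a$ through order twelve are
bounded. At fixed $K$, the function $a$ is affine in $H_0$. By smooth
dependence of the solutions of Eq.~(\ref{geo}) on parameters, $Z$ has
uniformly bounded derivatives through order nine in $(s,v,H_0)$ for
$|v|\le1/2$. It is odd in $v$. Taylor's formula in $v$ therefore gives
\begin{equation}
Z=2\artanh v+vJ(s)+v^3R(s,v),
\label{split}
\end{equation}
where $J$, $R$ and $\partial R/\partial H_0$ have bounded fifth
derivatives in $s$. By Eq.~(\ref{slow}), $J=2(j'-1)$ depends only on $K$.
Equation~(\ref{series}) identifies the Taylor coefficients:
\begin{eqnarray}
J&=&k_0s^2+{\textstyle\frac23}k_1s^3
+{\textstyle\frac1{12}}(6k_2+k_0^2)s^4+O(s^5),\label{J}\\
R&=&{\textstyle\frac13}k_1s^3
+{\textstyle\frac1{12}}(8k_2-3k_0^2-H_0k_1)s^4+O(s^5).\label{R}
\end{eqnarray}
The remainders are uniform in $v$. At fixed $K$ it follows that
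\begin{equation}
\frac{\partial Z}{\partial H_0}
=-v^3\left[{\textstyle\frac1{12}}k_1s^4+O(s^5)\right].
\label{sens}
\end{equation}

For the lower bound take $K(t)=\mu t$. Since $T\le\mu$,
Eq.~(\ref{sens}) gives $|\partial Z/\partial H_0|\le C\delta_*$ for all
allowed speeds at once. Put $h=\min\{1,\delta/(C\delta_*)\}$. The records
for $H_0=h$ and for $H_0=-h$ then all lie within $\delta$ of those for
$H_0=0$. The same data can arise from either universe, so every estimate
errs by at least $h$ in one of them.

For the upper bound use two probes, with speeds $v$ and $v/2$. Choose any
member of ${\cal C}$ that fits the data within $\delta$, and let $\Delta$
denote its difference from the true universe. By Eq.~(\ref{split}),
\[
|\Delta J+v^2\Delta R(s,v)|\le\frac{2\delta}{v},\qquad
|\Delta J+{\textstyle\frac14}v^2\Delta R(s,v/2)|\le\frac{4\delta}{v}.
\]
Subtraction gives
$|\Delta R(s,v)-\frac14\Delta R(s,v/2)|\le6\delta/v^3$. The polynomial in
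Eq.~(\ref{R}) does not depend on the speed. Hence $\Delta R=O(\epsilon)$,
and then $\Delta J=O(\epsilon)$, where $\epsilon=\delta/v^3+T^5$.

A quartic that is $O(\epsilon)$ on $[0,T]$ has $s^m$ coefficient
$O(\epsilon/T^m)$. Equation~(\ref{J}) thus shows that $\Delta k_0$,
$\Delta k_1$ and $\Delta k_2$ are $O(\epsilon/T^4)$. Equation~(\ref{R})
shows the same for $\Delta(H_0k_1)$. Since $|H_0|\le1$ and
$|k_1|\ge\mu$, we conclude that $\Delta H_0=O(\epsilon/(\mu T^4))$. We
have proved the following.

\medskip\noindent
{\bf Theorem 3.} {\em Under the assumptions of this section, there are
absolute constants $C_1,C_2>0$ such that
\begin{equation}
C_1\min\left\{1,\frac{\delta}{\delta_*}\right\}
\le\frac{E}{\lambda}\le
C_2\left(\frac{\delta}{\delta_*}+\frac{\lambda T}{\mu}\right).
\label{minimax}
\end{equation}
Two probes achieve the upper bound.}
\medskip

The bounds match up to a constant whenever
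$\lambda T/\mu\le\delta/\delta_*\le1$. In that range, further probes
improve the error by at most a constant factor.

For a numerical example take the Pioneer speed, $v=4\times10^{-5}$, a
flight of $100$ years, and $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$, so that
$H_0T=7.2\times10^{-9}$. A flat universe with $30\%$ dust and $70\%$
vacuum energy has $k_0=0.55H_0^2$ and $k_1=0.45H_0^3$.
Equation~(\ref{naive}) would predict a fractional frequency change of
$7\times10^{-9}$. The leading cosmological term in Eq.~(\ref{series}), and
the first term that separates $H_0$ from $K$, are instead
\begin{equation}
vk_0T^2\approx1\times10^{-21},\qquad
{\textstyle\frac1{12}}v^3H_0k_1T^4\approx6\times10^{-48}.
\end{equation}
If only one probe is flown, Theorem~1 shows that its century-long record
is reproduced exactly by expanding and by contracting universes with every
Hubble time longer than $10^4$ years.

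\section{Conclusion \label{conc}}

Two-way Doppler tracking can determine the local Hubble rate in principle.
With no assumed equation of state, one probe is insufficient however
accurate it is. For an analytic scale factor two probes suffice, unless
$\ddot a/a$ is constant, in which case no number does. The accuracy needed
scales as $(v/c)^3(HT)^4$. A vanishing Pioneer anomaly is therefore no
evidence against local expansion.

The results concern radial two-way links from a comoving station, with the
Sun and non-gravitational forces left out. An assumed matter model can
relate $H$ to a lower-order term, as $K=-H^2/2$ does in the
Einstein--de~Sitter universe. Non-radial links also sense the transverse
curvature $H^2+\kappa/a^2$, whose rate of change involves
$H$,\cite{Mashhoon} and they are not covered here. We also leave open
whether finitely many probes suffice when $K$ is nonconstant but all its
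derivatives vanish at launch.

\end{document}
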